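\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\title[A comparison proof of the local gradient estimate]{A comparison proof of the local elliptic gradient estimate on $RCD^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm1}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\La}{\mathscr{L}}

\begin{document}

\begin{abstract}
We give a short proof of the local elliptic gradient estimate of Huang and Zhang for weak solutions of the heat equation on $RCD^*(K,N)$ spaces. The subsolution $|\nabla u|$ is compared with an explicit barrier by a single energy inequality. Neither a pointwise maximum principle nor any regularity theory for local solutions is needed. The resulting estimate has explicit constants and reduces to Hamilton's inequality as the radius tends to infinity.
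\end{abstract}

\maketitle

\section{Introduction}

Since the work of Li and Yau \cite{ly86}, gradient estimates for the heat equation have been a basic tool on manifolds with a lower Ricci bound. An estimate is called \emph{elliptic} when it involves no time derivative. The model is Hamilton's inequality.

\begin{thm1}[Hamilton \cite{ham93}]\label{thm-ham}
On a closed Riemannian manifold with $Ric\gs-K$, $K\gs0$, every solution $0<u\ls M$ of the heat equation for $t>0$ satisfies
\begin{equation}\label{eq-ham}
|\nabla \ln u|^2\ls\Big(\frac1t+2K\Big)\ln\frac Mu .
\end{equation}
\end{thm1}

Kotschwar \cite{kot07} extended this to complete manifolds. Souplet and Zhang localized it at the price of a higher power of the logarithm. We write $B_R=B_R(x_0)$ and $B_{R,T}=B_R\times(0,T)$.

\begin{thm1}[Souplet--Zhang \cite{sz06}]\label{thm-sz}
On a complete $n$-manifold with $Ric\gs-K$, $K\gs0$, every solution $0<u\ls M$ of the heat equation on $B_{R,T}$ satisfies
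$$|\nabla \ln u|^2\ls C_n\Big(\frac1{R^2}+\frac1T+K\Big)\Big(1+\ln\frac Mu\Big)^2\quad\text{on } B_{R/2}\times(T/2,T).$$
\end{thm1}

For metric measure spaces, the condition $RCD^*(-K,N)$ of \cite{eks15} takes the place of the bounds $Ric\gs-K$ and $\dim\ls N$. Jiang and Zhang \cite{jz16} proved Hamilton's inequality for the global heat flow on such spaces. For local solutions, Huang and Zhang obtained an estimate that keeps Hamilton's power of the logarithm.

\begin{thm1}[Huang--Zhang {\cite[Theorem 1.1]{hz}}]\label{thm-hz}
Let $(X,d,\mu)$ be an $RCD^*(-K,N)$ space with $K\gs0$ and $N\in(1,\infty)$, and let $R,T\in(0,\infty)$. If $u\in W^{1,2}_{\rm loc}(B_{R,T})$ is a locally weak solution of the heat equation and $0<m\ls u\ls M$, then
\begin{equation}\label{eq-hz}
|\nabla \ln u|^2\ls C_N\Big(\frac{\ln(M/m)}{R^2}+\frac1T+K\Big)\ln\frac Mu
\end{equation}
almost everywhere on $B_{R/2}\times(T/2,T)$, where $C_N$ depends only on $N$.
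\end{thm1}

See \cite{hua18} for a related estimate in the same setting. On smooth manifolds, an estimate of the form \eqref{eq-hz} was also given by Dung and Dung \cite{dd19}, and Chabi and Souplet \cite{cs25} have proved a finer, nearly optimal one. At the end of \cite[Section 2]{cs25} it is pointed out that the proof in \cite{hz} requires $M/m>2$, so that in general it gives \eqref{eq-hz} with $1+\ln(M/m)$ in place of $\ln(M/m)$.

The proofs in \cite{sz06,hz,cs25} share a scheme. One applies the Bochner formula to a nonlinear function of $u$, multiplies by a cut-off, and evaluates at a maximum point. On a singular space this requires substantial preparation. The proof in \cite{hz} takes three results from Zhang and Zhu \cite{zz16}: a local, measure-valued Bochner inequality with an improved dimensional term; the a priori regularity $|\nabla u|^2\in W^{1,2}\cap L^\infty$ for time averages of $u$; and a parabolic maximum principle of Omori--Yau type.

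The purpose of this paper is to prove Theorem \ref{thm-hz} without these tools, and for all values of $M/m$. The argument gives the following more precise statement.

\begin{thm}\label{thm1.1}
Under the assumptions of Theorem \ref{thm-hz}, and with $r:=d(x_0,\cdot)$,
\begin{equation}\label{eq-main}
|\nabla \ln u|\ls\bigg(\sqrt{\frac1t+2K}+\frac{12R\sqrt{N\ln(M/m)}}{R^2-r^2}\bigg)\sqrt{\ln\frac Mu}
\end{equation}
almost everywhere on $B_{R,T}$. In particular, \eqref{eq-hz} holds with $C_N=512N$.
\end{thm}

To explain the idea, write \eqref{eq-main} as $|\nabla u|\ls W:=\rho\,\Phi(u)$, where $\rho$ is the expression in parentheses and $\Phi(u)=u\sqrt{\ln(M/u)}$. The curvature bound gives the linear inequality
$$(\partial_t-\Delta)|\nabla u|\ls K|\nabla u|,$$
and the concavity of $\Phi$ gives
$$(\partial_t-\Delta)W\gs K|\nabla u|\qquad\text{wherever } |\nabla u|>W.$$
Since $W$ is infinite on the parabolic boundary, testing the difference with $(|\nabla u|-W)_+$ shows that this function vanishes. To justify the calculation, we cut $u$ off and mollify it by the heat semigroup. Apart from first-order calculus, the proof uses only the four standard facts in Theorem \ref{thm2.2}, none of which concerns local solutions.

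\begin{rem}
The ingredients have a history. The function $\Phi$ is implicit in \cite{ham93}, and the quantity estimated in \cite{hz} is $|\nabla u|^2/\Phi(u)^2$. Bounds for the gradient of the heat flow by a concave function of its value appear in Bakry--Ledoux \cite{bl96}. Barriers that blow up at the boundary go back to Keller \cite{kel57} and Osserman \cite{oss57}, and the weight $R^2-r^2$ is that of Cheng--Yau \cite{cy75}. Lemma \ref{lem3.2} is a weak form of the classical Bochner--Kato inequality. In it, Sobolev regularity is deduced from a one-sided bound, as in Savar\'e \cite[Section 2]{sav14}. For an inequality of this kind for flows into $CAT(0)$ spaces, see \cite{hzz26}. Our contribution is to recast the local estimate as a comparison between $|\nabla u|$ and the barrier $W$, which can be carried out entirely in weak form.
\end{rem}

We record three consequences. The first removes the lower bound $m$. It contains Theorem \ref{thm-sz}. Where $\ln(M/u)>1/2$ it matches, up to constants, the bound proved on manifolds in \cite{cs25}; for $u$ close to $M$ the bound of \cite{cs25} is better.

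\begin{coro}\label{cor1.3}
Let $X$ be as in Theorem \ref{thm-hz}, and let $0<u\ls M$ be a locally weak solution of the heat equation on $B_{R,T}$. Then, almost everywhere on $B_{R/2,T}$,
$$|\nabla\ln u|\ls2\bigg(\sqrt{\frac1t+2K}+\frac{16\sqrt{N\ln(1+M/u)}}{R}\bigg)\sqrt{\ln\frac Mu}.$$
\end{coro}

The second is Theorem \ref{thm-ham} with its original constants; compare \cite{kot07,jz16}.

\begin{coro}\label{cor1.4}
Let $X$ be as in Theorem \ref{thm-hz}. Every locally weak solution $0<u\ls M$ of the heat equation on $X\times(0,T)$ satisfies \eqref{eq-ham} almost everywhere.
\end{coro}

The third is the heat kernel estimate of \cite[Theorem 1.2]{hz}, which follows as it does there.

\begin{coro}\label{cor1.5}
Let $X$ be as in Theorem \ref{thm-hz}, with heat kernel $H$. For each $y\in X$ and almost every $(x,t)\in X\times(0,\infty)$,
$$|\nabla_x\ln H(x,y,t)|^2\ls C_{N,K}\Big(\frac1t+K\Big)\Big(1+\frac{d^2(x,y)}t+Kt\Big).$$
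\end{coro}

\subsection*{Organization of the paper}
Section 2 fixes notation and states the results that we quote. Section 3 contains the proofs.

\section{Preliminaries}

Throughout, $(X,d,\mu)$ is an $RCD^*(-K,N)$ space in the sense of \cite{eks15}, with $K\gs0$, $N\in(1,\infty)$ and ${\rm supp}\,\mu=X$. Closed balls in $X$ are compact.

\subsection{Sobolev functions and the heat semigroup}

We write $H^1=W^{1,2}$, and $|\nabla v|$ for the minimal relaxed gradient of $v$. Its polarization $\ip{\nabla v}{\nabla\zeta}$ is bilinear and local, and obeys the Cauchy--Schwarz inequality and the chain and Leibniz rules \cite{ags-duke,gig15}. Let $\Delta$ and $P_s=e^{s\Delta}$ be the generator and the semigroup of the Dirichlet form $\int\ip{\nabla v}{\nabla\zeta}d\mu$ on $H^1(X)$.

We use some general properties of Dirichlet forms \cite[Sections 1.3--1.4]{fot}. The semigroup preserves bounds $0\ls v\ls c$, and it is strongly continuous and contractive on both $L^2(X)$ and $H^1(X)$. For $s>0$, the operators $P_s$ and $\Delta P_s$ are bounded from $L^2(X)$ to $H^1(X)$. Finally, for $v\in L^2(X)$,
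\begin{equation}\label{eq2.1}
v\in H^1(X)\iff\limsup_{\delta\downarrow0}\int_X\frac{v-P_\delta v}{\delta}\,v\,d\mu<\infty,
\end{equation}
and in that case $\delta^{-1}\int(v-P_\delta v)\zeta\,d\mu\to\int\ip{\nabla v}{\nabla\zeta}d\mu$ for all $\zeta\in H^1(X)$.

\subsection{The weak Laplacian and weak solutions}

Let $\Omega\subset X$ be open. A \emph{test function} is a bounded $\zeta\in H^1(X)$ with compact support in $\Omega$. For $v\in H^1_{\rm loc}(\Omega)$, put $\La v(\zeta):=-\int\ip{\nabla v}{\nabla\zeta}d\mu$. For $F\in L^1_{\rm loc}(\Omega)$, the inequality $\La v\ls F$ means that $\La v(\zeta)\ls\int F\zeta\,d\mu$ for all test functions $\zeta\gs0$. By density, Lipschitz test functions suffice. If $v,w\in H^1_{\rm loc}\cap L^\infty_{\rm loc}$ and $\Psi\in C^2$, the first-order rules give
\begin{align*}
\La\Psi(v)&=\Psi'(v)\La v+\Psi''(v)|\nabla v|^2,\\
\La(vw)&=v\La w+w\La v+2\ip{\nabla v}{\nabla w},
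\end{align*}
where $(v\La w)(\zeta):=\La w(v\zeta)$. We set
$$\square:=\partial_t-\La .$$
Relations involving $\square$ are understood on almost every time slice.

\begin{defn}
A function $u\in W^{1,2}_{\rm loc}(\Omega\times(0,T))$ is a \emph{locally weak solution} of the heat equation if $\iint\big(\phi\,\partial_tu+\ip{\nabla u}{\nabla\phi}\big)d\mu\,dt=0$ for each Lipschitz $\phi$ compactly supported in $\Omega\times(0,T)$.
\end{defn}

Such a $u$ belongs to $L^2(I;H^1(\Omega'))\cap H^1(I;L^2(\Omega'))$ for every open cylinder $\Omega'\times I\Subset\Omega\times(0,T)$. Taking $\phi$ of product form, with spatial factor in a countable dense set, shows that $\square u=0$.

\subsection{Consequences of the curvature-dimension condition}

\begin{thm}\label{thm2.2}
The following statements hold on $X$.
\begin{enumerate}
\item[(i)] {\rm(Bakry--\'Emery estimate \cite[Sections 3--4]{sav14})} For $v\in H^1(X)$ and $s>0$, we have $|\nabla P_sv|\ls e^{Ks}P_s|\nabla v|$ almost everywhere.
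\item[(ii)] {\rm(Smoothing \cite{ags-duke}; see also \cite[Section 3.1]{sav14})} For $v\in L^2(X)\cap L^\infty(X)$ and $0<s\ls1$, we have $|\nabla P_sv|\ls C_Ks^{-1/2}\|v\|_{L^\infty}$ almost everywhere.
\item[(iii)] {\rm(Cut-off functions \cite[Lemma 6.7]{ams16})} If $E$ is a compact subset of a bounded open set $G$, there is a Lipschitz function $\chi:X\to[0,1]$, supported in $G$ and equal to $1$ near $E$, with $\chi\in D(\Delta)$ and $\Delta\chi\in L^\infty(X)$.
\item[(iv)] {\rm(Laplacian comparison \cite[Corollary 5.15]{gig15}; see also \cite[Section 3.3]{gm15})} For $r=d(x_0,\cdot)$, we have $\La(r^2)\ls2N+2\sqrt{NK}\,r$ on $X$.
\end{enumerate}
\end{thm}

In (iv), the usual bound has been weakened by means of $\theta\coth\theta\ls1+\theta$. Statements (ii) and (iii) serve only for approximation, and their constants do not enter \eqref{eq-main}.

\section{The proof of Theorem \ref{thm1.1} and its consequences}

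Fix $0<m<M$ and put $L:=\ln(M/m)$. For $y\in[m,M)$, let $\Phi(y):=y\sqrt{\ln(M/y)}$. On $B_{R,T}$, let
$$\sigma:=\frac R{R^2-r^2},\qquad a:=\sqrt{\frac1t+2K},\qquad b:=12\sqrt{NL}\,\sigma,\qquad \rho:=a+b .$$
The first lemma is the calculation behind the choice of barrier.

\begin{lem}\label{lem3.1}
Let $q:=\frac1{2t}+2\sqrt{NK}\,\sigma+10N\sigma^2$. Then $\square\rho\gs-q\rho$ on $B_{R,T}$, and for all $y\in[m,M)$,
\begin{equation}\label{eq3.1}
-\Phi(y)\Phi''(y)\,\rho^2\gs K+q+2|\Phi'(y)|\,|\nabla\rho| .
\end{equation}
\end{lem}

\begin{proof}
On $B_R$ we have $|\nabla r^2|\ls2R$ and $1/R\ls\sigma$. Hence $|\nabla\sigma|\ls2\sigma^2$ and, by Theorem \ref{thm2.2}(iv),
$$\La\sigma=\frac{\sigma^2}R\La(r^2)+\frac{2\sigma^3}{R^2}|\nabla r^2|^2\ls\big(2\sqrt{NK}\,\sigma+10N\sigma^2\big)\sigma .$$
Also $a'=-1/(2t^2a)\gs-a/(2t)$. This proves $\square\rho\gs-q\rho$.

With $\ell:=\ln(M/y)\in(0,L]$, we compute
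$$\kappa:=-\Phi\Phi''=\frac12+\frac1{4\ell},\qquad|\Phi'|=\Big|\sqrt\ell-\frac1{2\sqrt\ell}\Big|\ls2\sqrt\ell\,\kappa\ls2\sqrt L\,\kappa .$$
Thus $\kappa$ is at least $1/2$, at least $1/(4L)$, and at least $1/\sqrt{2L}$ by the arithmetic-geometric mean inequality. Since $|\nabla\rho|\ls24\sqrt{NL}\,\sigma^2$, we obtain
\begin{gather*}
\kappa a^2\gs K+\frac1{2t},\qquad 2\kappa ab\gs2\sqrt{NK}\,\sigma,\\
\kappa b^2\gs(40+96)NL\kappa\sigma^2\gs10N\sigma^2+2|\Phi'|\,|\nabla\rho| .
\end{gather*}
The sum of these three inequalities is \eqref{eq3.1}.
\end{proof}

We first work with functions $w$ on $X\times(0,T)$ that need not solve the heat equation, but have the regularity
\begin{equation}\label{eq3.2}
w\in H^1\big(0,T;H^1(X)\big),\qquad \Delta w\in L^2\big(0,T;H^1(X)\big).
\end{equation}
The second condition includes that $w(t)\in D(\Delta)$ for almost every $t$.

\begin{lem}\label{lem3.2}
Let $w$ satisfy \eqref{eq3.2}, and put $g:=|\nabla w|$ and $h:=\partial_tw-\Delta w$. Then $g\in H^1(0,T;L^2(X))$, $g(t)\in H^1(X)$ for almost every $t$, and
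$$\square g\ls Kg+|\nabla h| .$$
\end{lem}

\begin{proof}
The first assertion follows from $|g(t)-g(t')|\ls|\nabla(w(t)-w(t'))|$. At almost every $t$, the curve $w$ is differentiable in $H^1(X)$, the curve $g$ is differentiable in $L^2(X)$, and $\Delta w\in H^1(X)$. Fix such a $t$. Since $P_\delta w-w=\int_0^\delta P_s\Delta w\,ds$, we have, as $\delta\downarrow0$,
$$w(t+\delta)=P_\delta w(t)+\delta h(t)+o(\delta)\qquad\text{in }H^1(X).$$
Theorem \ref{thm2.2}(i) gives $g(t+\delta)\ls e^{K\delta}P_\delta g(t)+\delta|\nabla h(t)|+o(\delta)$. Therefore, at time $t$,
$$\frac{g-P_\delta g}{\delta}\ls Kg+|\nabla h|-\partial_tg+o(1),$$
where $o(1)$ tends to zero in $L^2(X)$. Integrating against $g\gs0$ and using \eqref{eq2.1}, we get $g(t)\in H^1(X)$. Integrating against a test function $\zeta\gs0$ and letting $\delta\downarrow0$, we get the inequality.
\end{proof}

We now compare $g$ with the barrier.

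\begin{lem}\label{lem3.3}
In Lemma \ref{lem3.2}, suppose also that $g$ is bounded and that $v:=m+w$ takes values in $[m,M_0]$, where $M_0<M$. Let $c:=\max_{[m,M_0]}|\Phi'|/\Phi$. Then
\begin{equation}\label{eq3.3}
\big\|\big(g-\rho\,\Phi(v)\big)_+\big\|_{L^2(B_{R,T})}\ls2T\,\big\|\,|\nabla h|+c\,g|h|\,\big\|_{L^2(B_{R,T})}.
\end{equation}
\end{lem}

\begin{proof}
Put $W:=\rho\,\Phi(v)$, $z:=g-W$ and $e:=|\nabla h|+c\,g|h|$. Below, $\Phi$ and its derivatives are evaluated at $v$. By the chain and Leibniz rules,
$$\square W=\rho\Phi'h-\rho\Phi''g^2+\Phi\,\square\rho-2\Phi'\ip{\nabla\rho}{\nabla v}.$$
So Lemmas \ref{lem3.1} and \ref{lem3.2} give, on $B_{R,T}$,
$$\square z\ls F:=Kg+qW+2|\Phi'|\,|\nabla\rho|\,g+\rho\Phi''g^2+|\nabla h|+c\,W|h| .$$
On $\{z>0\}$ we have $g>W=\rho\Phi$. Since $\Phi''<0$, inequality \eqref{eq3.1} shows that on this set
$$F\ls\big(K+q+2|\Phi'|\,|\nabla\rho|+\Phi\Phi''\rho^2\big)g+e\ls e .$$

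The function $g$ is bounded, $\Phi(v)$ has a positive lower bound, and $\rho\to\infty$ uniformly as $t\to0$ or $r\to R$. Hence, for some $\varepsilon>0$, the bounded function $z_+$ vanishes wherever $t<\varepsilon$ or $r>R-\varepsilon$. In particular $z_+\in H^1(0,T;L^2(B_R))$, and $z_+(t)$ is a test function for almost every $t$. Using it in $\square z\ls F$ yields
$$\frac12\frac d{dt}\int_{B_R}z_+^2\,d\mu+\int_{B_R}|\nabla z_+|^2d\mu\ls\int_{B_R}e\,z_+\,d\mu .$$
Therefore $\int_{B_R}z_+^2(t)\,d\mu\ls2\|e\|_{L^2(B_{R,T})}\|z_+\|_{L^2(B_{R,T})}$ for every $t$. Integration over $(0,T)$ gives \eqref{eq3.3}.
\end{proof}

It remains to approximate $u$ so that the right-hand side of \eqref{eq3.3} tends to zero.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
It suffices to prove \eqref{eq-main} for $u(x,t+\varepsilon)$ on $B_{R-\varepsilon,T-2\varepsilon}$, with $M+\varepsilon$ in place of $M$, and then let $\varepsilon\downarrow0$. So we may assume that, for some $R_1>R$, the function $u$ is a solution in $W^{1,2}(B_{R_1,T})$ with $m\ls u\ls M_0<M$.

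By Theorem \ref{thm2.2}(iii), choose $\chi$ supported in $B_{R_1}$ and equal to $1$ on an open set $U\supset\{r\ls R\}$. Extend $w_0:=\chi\,(u-m)$ by zero. By the Leibniz rule, $w_0(t)\in D(\Delta)$ for almost every $t$, and
$$h_0:=\partial_tw_0-\Delta w_0=-2\ip{\nabla\chi}{\nabla u}-(u-m)\Delta\chi .$$
This function lies in $L^2(X\times(0,T))$ and vanishes on $U\times(0,T)$. For $0<s\ls1$, put
$$w_s(t):=P_s\big(w_0(t)\big),\qquad h_s(t):=P_s\big(h_0(t)\big).$$
Then $w_s$ satisfies \eqref{eq3.2}, because $w_0\in H^1(0,T;L^2(X))$. Moreover,
$$\partial_tw_s-\Delta w_s=h_s,\qquad0\ls w_s\ls M_0-m,\qquad|\nabla w_s|\ls C_KMs^{-1/2},$$
the last by Theorem \ref{thm2.2}(ii).

Take a Lipschitz function $\eta$ with compact support in $U$ and $\eta=1$ on $B_R$. Write $\|\cdot\|$ for the norm of $L^2(X\times(0,T))$. Lemma \ref{lem3.3} gives
\begin{equation}\label{eq3.4}
\big\|\big(|\nabla w_s|-\rho\,\Phi(m+w_s)\big)_+\big\|_{L^2(B_{R,T})}\ls C\Big(\|\nabla(\eta h_s)\|+\frac{\|\eta h_s\|}{\sqrt s}\Big),
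\end{equation}
with $C$ independent of $s$. Since $\partial_sh_s=\Delta h_s$, we have
$$\frac12\frac d{ds}\|\eta h_s\|^2=-\iint\ip{\nabla h_s}{\nabla(\eta^2h_s)}d\mu\,dt=\|h_s\nabla\eta\|^2-\|\nabla(\eta h_s)\|^2 .$$
As $s\downarrow0$, $h_s\to h_0$ in $L^2$, and $h_0=0$ on the support of $\eta$. Hence $\|\eta h_s\|$ and $\|h_s\nabla\eta\|$ tend to zero, and
$$\frac12\|\eta h_s\|^2+\int_0^s\|\nabla(\eta h_\tau)\|^2d\tau=\int_0^s\|h_\tau\nabla\eta\|^2d\tau=o(s).$$
So the right-hand side of \eqref{eq3.4} tends to zero along some sequence $s_j\downarrow0$. At the same time, $w_{s_j}\to w_0$ in $L^2(0,T;H^1(X))$. Passing to a subsequence along which everything converges almost everywhere, we obtain $|\nabla u|\ls\rho\,\Phi(u)$ almost everywhere on $B_{R,T}$. This is \eqref{eq-main}.

Finally, on $B_{R/2}\times(T/2,T)$ we have $\sigma\ls4/(3R)$, so
$$\rho^2\ls2a^2+2b^2\ls\frac4T+4K+\frac{512\,NL}{R^2}.$$
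Thus \eqref{eq-main} implies \eqref{eq-hz} with $C_N=512N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.3}]
Apply \eqref{eq-main} to $u+\delta$, which lies between $\delta$ and $M+\delta$. Outside a single null set, the resulting inequality holds for all rational $\delta>0$, and hence for all $\delta>0$ by continuity. At the point $(x,t)$, take $\delta=u(x,t)$ and use $(M+u)/(2u)\ls M/u$ and $\sigma\ls4/(3R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
Apply \eqref{eq-main} to $u+\delta$. Let $R\to\infty$, and then $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.5}]
Put $V(t):=\mu(B_{\sqrt t}(y))$. By \cite[Theorems 1.1 and 1.2]{jlz16}, there are constants $C_1\gs1$ and $C_2\gs0$ depending only on $N$ and $K$, with $C_2=0$ when $K=0$, such that
$$C_1^{-1}\exp\Big(-\frac{d^2(x,y)}{3t}-C_2t\Big)\ls V(t)\,H(x,y,t)\ls C_1e^{C_2t}.$$
Fix $\tau>0$. On $X\times(\tau,3\tau)$, the solution $H(\cdot,y,\cdot)$ is bounded by $M:=C_1e^{3C_2\tau}/V(\tau)$. The Bishop--Gromov inequality \cite{eks15} gives $\ln\big(V(3\tau)/V(\tau)\big)\ls C(N)(1+K\tau)$. For $t\in(2\tau,3\tau)$ we therefore have
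$$\ln\frac M{H(x,y,t)}\ls C_{N,K}\Big(1+\frac{d^2(x,y)}t+Kt\Big),\qquad\frac1{t-\tau}\ls\frac3t .$$
Apply Corollary \ref{cor1.4} with initial time $\tau$, and let $\tau$ range over the positive rationals.
\end{proof}

\end{document}
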